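\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M_d}
\newcommand{\T}{\mathcal T}
\newcommand{\PR}{\mathcal R}
\newcommand{\ovl}{\overline}
\newcommand{\sm}{\setminus}
\renewcommand{\theta}{\vartheta}

\title{On Fixed Points and Trivial Fibers\\ of Mandelbrot and Multibrot Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Schleicher's theorem that Multibrot sets have trivial
fibers, and are therefore locally connected, at all Misiurewicz points and on
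the closures of all hyperbolic components. One construction serves for all
these parameters, roots of primitive components included. We pass to an iterate
that fixes the periodic rays responsible for instability, and we cut the dynamic
plane only at its rotating fixed points and their preimages. These cuts persist
in parameter space, and they isolate each of the remaining fixed points.
\end{abstract}

\section{Introduction}

Local connectivity of the Mandelbrot set at a parameter is usually proved by
cutting off all other parameters along external rays. Schleicher \cite{S1,S2}
calls the set of points that cannot be cut off the \emph{fiber} of the
parameter. He works with the polynomials $f_c(z)=z^d+c$ of any degree $d\ge2$
and their \emph{Multibrot sets}
\[
\M=\{c\in\C:\text{ the filled Julia set $K_c$ of $f_c$ is connected}\}.
\]
The main theorem of \cite{S2} says that \emph{the fiber of $c_0\in\M$ is a
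single point whenever $c_0$ is a Misiurewicz point or lies on the closure of a
hyperbolic component}, so that $\M$ is locally connected at $c_0$. We reprove
this for all degrees in Theorem~\ref{ThmMain} and Corollary~\ref{CorMain}.

The earlier proofs known to us divide the parameters into three classes. For
$d=2$, boundary points of hyperbolic components other than primitive roots are
handled by the Yoccoz inequality \cite{H}, primitive roots by parabolic
implosion (Tan Lei \cite{T2}), and Misiurewicz points by transferring
neighborhoods from the dynamic plane (Yoccoz \cite{H}, Tan Lei \cite{T1}).
Schleicher needs neither the inequality nor implosion, but he also has three
arguments. The first depends on the structure of wakes. Each of the other two
constructs approximating ray pairs on a Hubbard tree, moves them to parameter
space by a correspondence theorem for characteristic ray pairs, and then proves
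that they leave nothing behind.

Our proof uses no wakes, Hubbard trees or characteristic ray pairs. Given $c_0$,
we choose $N$ so that $f_{c_0}^N$ fixes all periodic rays landing on a parabolic
cycle or on the critical orbit. For a second parameter $c$, we build a puzzle
from those fixed points of $f_c^N$ whose rays are \emph{not} fixed. The choice
of $N$ makes the rays of this puzzle stable at $c_0$. So unless a parameter ray
pair separates $c$ from $c_0$, the same puzzle exists for $c_0$
(Lemma~\ref{LemTransfer}). If the fixed points of $f_c^N$ are all repelling, the
puzzle isolates those which were not used to build it (Lemma~\ref{LemShrink}).
For a Misiurewicz point $c_0$, this forces $c$ to be a Misiurewicz point too. If
$c_0$ has a non-repelling cycle, it produces too many fixed points of
$f_{c_0}^N$.

Several of the ideas are taken from earlier work. Lemma~\ref{LemTransfer} is the
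usual stability argument behind wakes and parapuzzles \cite{DH,GM,M2}.
Lemma~\ref{LemShrink} is a version, with a prescribed set of cuts, of the known
triviality of fibers of periodic points; see \cite[Theorem~3.5]{S1}, Kiwi
\cite{K}, and the related results in \cite[Section~7.5]{BFMOT}. Its proof is
closest to that of Zeng \cite[Section~2.3]{Z}, who compares $\delta$ fixed
points in a nest of puzzle pieces with the $\delta-1$ fixed points of a circle
map. We make this comparison by lifting, as in Nielsen theory, and finish with a
hyperbolic contraction like the one in \cite[Section~5]{S2}. It is also
Schleicher's idea to use the rays of repelling periodic points in place of an
estimate \cite[Section~4]{S2}, and to reduce the Misiurewicz case to the fiber
of a periodic point \cite[Section~6]{S2}. What we add is the choice of cuts,
which makes all cases accessible at once, and the count of fixed points in
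Proposition~\ref{PropMain}.

Section~\ref{SecMultibrot} lists the classical facts that we quote and proves
the stability lemma. Section~\ref{SecFibers} contains the plane topology.
The puzzle is studied in Section~\ref{SecPuzzle}, and the theorem is proved in
Section~\ref{SecMain}. No result about fibers is assumed. We do not revisit the
theorem of Douady and Hubbard, also presented in \cite{S2}, that local
connectivity everywhere would imply density of hyperbolicity.

\section{Multibrot Sets}
\label{SecMultibrot}

Fix $d\ge2$. Angles lie in $\mathbb R/\mathbb Z$, and their periods refer to
multiplication by $d$. We write $R_c(\theta)$ for dynamic rays and $\PR(\theta)$
for parameter rays. Rays are parametrized by potential, that is, by the value of
the Green function. When we say that a dynamic ray lands, it is understood that
it does not run into the critical point or one of its preimages. A \emph{ray
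pair} is the union of two rational rays and their common landing point. The two
components of its complement are its \emph{sides}.

A parameter is \emph{parabolic} if it has a parabolic cycle, and a
\emph{Misiurewicz point} if the critical point is strictly preperiodic.
\emph{Hyperbolic components} are the components of the set of parameters with an
attracting cycle in $\C$. We put
\[
Z_n=\{c\in\C: f_c^n\text{ has a non-repelling fixed point in }\C\}.
\]
The following background will be used.

\begin{itemize}
\item[(B1)] $\M$ is compact, connected and full. Each $f_c$ has at most one
non-repelling cycle in $\C$, and it has none if $c\notin\M$ or if $c$ is a
Misiurewicz point. There are only countably many parabolic parameters and
Misiurewicz points. (See \cite{DH,M1,EMS}.)

\item[(B2)] Let $c\in\M$. Every rational dynamic ray lands at a point which
eventually maps to a repelling or parabolic cycle. A ray of period dividing $n$
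lands at a fixed point of $f_c^n$ which is repelling or has multiplier $1$.
Every repelling or parabolic periodic point is the landing point of at least one
ray and of only finitely many, and these are periodic with a common period. (See
\cite[Sections~16 and~18]{M1}.)

\item[(B3)] Let $\theta$ be rational. For $c\notin\M$, we have
$c\in R_c(\theta)$ if and only if $c\in\PR(\theta)$, and $R_c(\theta)$ lands
unless $c\in\PR(d^j\theta)$ for some $j\ge1$. For arbitrary $c$, suppose that
$R_c(\theta)$ lands at a point whose orbit avoids $0$ and ends in a repelling
cycle. Then the same holds for all $c'$ near $c$, and the point of potential
$t\in[0,\infty]$ on $R_{c'}(\theta)$ depends continuously on $(c',t)$. (See
\cite[Expos\'e~VIII]{DH} and \cite[Appendices~A and~B]{GM}.)

\item[(B4)] Every rational parameter ray lands at a parabolic parameter or a
Misiurewicz point. Every parabolic parameter is the landing point of such a ray.
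(See \cite[Theorem~1.1]{EMS}, or the remark at the end of this section.)

\item[(B5)] $Z_n$ is the union of the closures of the hyperbolic components of
period dividing $n$. These components are finite in number. Each is a Jordan
domain, and parabolic parameters are dense in its boundary. (See \cite{DH} and
\cite[Section~6]{M2} for $d=2$, and \cite{EMS} for higher degrees.)
\end{itemize}

We also need an observation about finite unions $\Gamma$ of rational rays with
their landing points, in either plane:
\begin{equation}\label{EqStar}
\text{points in different components of $\C\sm\Gamma$ are separated by a ray
pair in $\Gamma$.}
\end{equation}
Indeed, on the sphere $\Gamma$ consists of finitely many stars, one for each
landing point, which meet only at $\infty$. By Janiszewski's theorem, a single
star separates the two points. Each of its complementary sectors is a side of a
ray pair.

\begin{definition}[Regular Parameters]
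Let $A$ be a finite set of angles with $dA\subset A$. A parameter $c$ is
\emph{regular for $A$} if the rays $R_c(\theta)$, $\theta\in A$, all land at
points which eventually map to repelling cycles, and the union $\Gamma_c(A)$ of
these rays and landing points does not contain the critical value $c$.
\end{definition}

For such $c$, the set $\Gamma_c(A)$ is forward invariant and omits $c$, so it
omits $0$. By (B3), regularity is an open condition, and $\Gamma_c(A)$ moves
continuously over the regular parameters. By (B1)--(B3), a parameter outside
$\M$ is regular if and only if it lies on none of the rays $\PR(\theta)$,
$\theta\in A$. A parameter in $\M$ can fail to be regular only if it is
parabolic or a Misiurewicz point.

\begin{lemma}[Persistence of Ray Pairs]\label{LemTransfer}
Let $c_0,c\in\M$ be regular for $A$, and suppose that no parameter ray pair
separates them.
\begin{enumerate}
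\item[(a)] Two rays with angles in $A$ land together for $c_0$ if and only if
they do so for $c$.
\item[(b)] Let $\theta\notin A$. A ray pair with angles in $A$ separates the
critical value from the ray at angle $\theta$ for $c_0$ if and only if it does
so for $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the parameter rays with angles in $A$ and their
landing points. Since regularity is an open condition, no point of $\Gamma$ is
regular. So $c_0,c\notin\Gamma$, and by \eqref{EqStar} they lie in one component
of $\C\sm\Gamma$. All but countably many points of this domain are regular.
Hence some path of regular parameters joins $c_0$ to $c$.

Choose $l\ge0$ and $p\ge1$ with $d^{l+p}\alpha=d^l\alpha$ for all $\alpha\in A$.
Along the path, the landing points move continuously and solve
$f^{l+p}(z)=f^l(z)$. They are simple roots of this equation, because their
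orbits avoid $0$ and end in repelling cycles. Therefore the coincidence of two
landing points is both an open and a closed condition on the path. This proves
(a).

For (b), follow the critical value and a point of large potential on the ray at
angle $\theta$ along the path. The ray pair, completed by $\infty$, is a
continuously moving Jordan curve which never meets these two points. So it
separates them either always or never.
\end{proof}

\begin{remark}
The combinatorial theory of \cite{EMS} is not needed for (B4), which follows
from (B1)--(B3) by familiar arguments. Let $A$ be the orbit of a rational angle
$\theta$. The limit set of $\PR(\theta)$ is connected and consists of
non-regular points of $\M$, so it is one parabolic parameter or Misiurewicz
point. Conversely, let $R_{c_0}(\theta)$ have period $n$ and land on a parabolic
cycle. The non-regular points of $\M$ are then among the finitely many $c$ for
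which $f_c^n$ has a multiple fixed point. If no parameter ray with angle in $A$
landed at $c_0$, then $c_0$ would be the only non-regular point of a small
closed disk centered there. The point of potential $t>0$ on $R_c(\theta)$ is
holomorphic in $c$ on this disk. As $t\to0$ it converges uniformly on the
boundary, hence on the disk. So the multiplier of the landing point is
holomorphic, with modulus $1$ at the center and greater than $1$ elsewhere,
which is impossible.
\end{remark}

\section{Fibers of Multibrot Sets}
\label{SecFibers}

\begin{definition}[Separation Lines and Fibers]
A \emph{separation line} is a parameter ray pair, or else the union of a
crosscut of a hyperbolic component, its two endpoints, and two rational
parameter rays landing at these endpoints. It \emph{separates} two points if
they lie in different components of its complement. The \emph{fiber} of
$c_0\in\M$ consists of the points of $\M$ which no separation line separates
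from $c_0$. It is \emph{trivial} if it equals $\{c_0\}$.
\end{definition}

The definition in \cite{S2} admits crosscuts of arbitrary interior components.
Additional lines can only make fibers smaller, so triviality in our sense
implies triviality in that sense.

We treat the two kinds of separation lines one after the other. Let $Y(c_0)$ be
the set of points of $\M$ which no parameter \emph{ray pair} separates from
$c_0$. It contains the fiber of $c_0$.

\begin{lemma}[Ray Pairs Leave a Continuum]\label{LemContinuum}
The set $Y(c_0)$ is compact and connected.
\end{lemma}

\begin{proof}
Let $\gamma$ be a parameter ray pair avoiding $c_0$, and let $S$ be the closure
of the side containing $c_0$. If $L\subset\M$ is a continuum containing $c_0$,
then so is $L\cap S$. Indeed, $L$ meets $\gamma$ in at most one point. If
$L\cap S$ split into two disjoint non-empty closed sets, one of them would miss
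$\gamma$ and would be open and closed in $L$. Starting with $\M$ and using the
countably many ray pairs in turn, we obtain $Y(c_0)$ as a nested intersection of
continua.
\end{proof}

\begin{lemma}[Separation by Crosscuts]\label{LemCrosscut}
Any two distinct points $c_0,c$ in the same connected component of $Z_n$ are
separated by a separation line.
\end{lemma}

\begin{proof}
By (B5), $Z_n$ is a finite union of closed disks, so it contains an arc $I$ from
$c_0$ to $c$. One of these disks, say $\ovl H$, contains a sequence in
$I\sm\{c_0\}$ converging to $c_0$. Let $c_1$ be the last point of $I$ in
$\ovl H$. Then $c_0$ and $c_1$ are distinct points of $\ovl H$. By (B5), some
crosscut of $H$ with parabolic endpoints separates them in $\ovl H$. By (B4), it
extends to a separation line $\gamma$. Both sides of $\gamma$ meet $H$, so the
two components of $\ovl H\sm\gamma$ lie on different sides, and $\gamma$
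separates $c_0$ from $c_1$. Since $\gamma\cap\M\subset\ovl H$, the part of $I$
from $c_1$ to $c$ misses $\gamma$.
\end{proof}

Let $\T$ be the set of all Misiurewicz points and all points on closures of
hyperbolic components. By (B4) and (B5), every separation line meets $\M$ in a
point or an arc contained in $\T$. The next proof is the compactness argument of
\cite[Section~3]{S2}, arranged to give open neighborhoods.

\begin{proposition}[From Fibers to Local Connectivity]\label{PropLC}
If all points of $\T$ have trivial fibers, then each of them has a basis of
connected open neighborhoods in $\M$.
\end{proposition}

\begin{proof}
We work in the topology of $\M$. Let $U\ne\M$ be open. Call a connected set
$E\subset U$ \emph{good} if every point of $E\sm\T$ is interior to $E$. We claim
that every $c\in\T\cap U$ is interior to a good set.

By compactness, finitely many separation lines avoiding $c$ suffice to separate
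$c$ from all points of $\M\sm U$. Let $S\subset\T$ be the part of $\M$ on these
lines. Let $L\subset U$ be the compact set of points of $\M$ which none of them
separates from $c$. Then $L\sm S$ is open and contains $c$. As $\M$ is a
continuum, every component of $L$ reaches the boundary of $L$, and hence meets
$S$. Add to $L$ finitely many points and arcs in $S\cap U$ which cover
$L\cap S$. The resulting set has finitely many components, so the component $E$
containing $c$ is relatively open in it. Thus $E\sm S$ is open in $\M$, which
proves the claim.

The union of all good sets containing a given point of $\T\cap U$ is connected.
It is open by the claim, since the union of two intersecting good sets is good.
\end{proof}

\section{Fixed Points and Puzzle Pieces}
\label{SecPuzzle}

Fix $N\ge1$ and $c\in\M\sm Z_N$, and put $g=f_c^N$ and $D=d^N$. Then $g$ has $D$
distinct fixed points, all repelling. Call a ray or an angle \emph{fixed} if it
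is periodic with period dividing $N$. By (B2), either all the rays at a given
fixed point of $g$ are fixed, or none is. In the second case the fixed point is
called \emph{rotating}.

Let $A_0$ be the set of angles of the rays landing at rotating fixed points, and
put
\[
A_k=\{\alpha: D^k\alpha\in A_0\},\qquad
\Gamma_k=\Gamma_c(A_k)=g^{-k}(\Gamma_0).
\]
Since $f_c$ permutes the rotating fixed points, the finite sets $A_k$ satisfy
$dA_k\subset A_k\subset A_{k+1}$. A fixed ray together with its landing point is
invariant under $g$ and misses $\Gamma_0$, so it misses every $\Gamma_k$.

\begin{lemma}[Non-Rotating Fixed Points Are Isolated]\label{LemShrink}
Let $w$ be a non-rotating fixed point of $g$. If $z\in K_c$ lies in the same
component of $\C\sm\Gamma_k$ as $w$ for every $k$, then $z=w$.
\end{lemma}

\begin{proof}
Let $B_k\supset K_c$ be the open disk bounded by the equipotential of level
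$D^{-k}$, and let $P_k$ be the component of $B_k\sm\Gamma_k$ containing $w$.
These puzzle pieces are nested and simply connected. The maps
$g\colon P_{k+1}\to P_k$ are proper, and their degrees do not increase with $k$.
A path from $w$ to $z$ in $\C\sm\Gamma_k$ can be pushed down along rays into
$B_k$. So $z$ belongs to $X=\bigcap_kP_k\subset K_c$, and we must show that
$X=\{w\}$.

\medskip\noindent\emph{The pieces are compactly nested.}
The rays at a rotating fixed point $a$ divide the plane into sectors. Near $a$,
the map $g$ is an orientation preserving homeomorphism which permutes these rays
and fixes none, so it moves each sector into a different one. But $P_1$ and
$g(P_1)=P_0$ both lie in the sector containing $w$. Hence $a\notin\ovl{P_1}$.

Whenever $P_1$ contains a point of a ray, it contains the part of that ray at
lower potentials. By passing to limits, the same is true of $\ovl{P_1}$.
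Therefore $\ovl{P_1}$ also misses the rays landing at $a$. Thus
$\ovl{P_1}\subset B_0\sm\Gamma_0$, and so $\ovl{P_1}\subset P_0$. Pulling back,
we get $\ovl{P_{k+1}}\subset P_k$ for all $k$. In particular, $X$ is compact,
connected and full.

Choose $k$ so that the degree of $g\colon P_{j+1}\to P_j$ has the same value
$\delta$ for all $j\ge k$.

\medskip\noindent\emph{The case $\delta=1$.}
The inverse map $P_k\to P_{k+1}$ fixes $w$. By the Schwarz lemma its iterates
converge to $w$ uniformly on $\ovl{P_{k+1}}$. Hence $X=\{w\}$.

\medskip\noindent\emph{The case $\delta\ge2$ does not occur.}
For $j\ge k$, the piece $P_{j+1}$ contains all $\delta$ preimages in $P_{k+1}$
of each point of $P_j$, and all $\delta-1$ critical points of $g$ in $P_{k+1}$,
counted with multiplicity. Hence $g$ is an unbranched covering of degree
$\delta$ from the annulus $U=P_{k+1}\sm X$ to the annulus $V=P_k\sm X$.

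By the argument principle, $g$ has $\delta$ fixed points in $P_{k+1}$. They are
distinct because they are repelling. They lie in every $P_j$ by induction, hence
in $X$, and they are non-rotating because they avoid $\Gamma_0$. Choose a fixed
ray at each of them. Its tail is a curve $r\colon(0,D^{-k})\to V$ with
$r(t/D)\in U$ and $g(r(t/D))=r(t)$.

Let $\widetilde V$ be the universal cover of $V$, and let $\tau$ generate the
deck group. The inclusion $U\subset V$ is a homotopy equivalence, so the
preimage $\widetilde U\subset\widetilde V$ of $U$ is the universal cover of $U$.
Thus $g$ lifts to a conformal isomorphism
$\tilde g\colon\widetilde U\to\widetilde V$ with
$\tilde g\circ\tau=\tau^\delta\circ\tilde g$. For every lift $\tilde r$ of one
of our tails there is an integer $m$ such that
\[
\tilde g(\tilde r(t/D))=\tau^m(\tilde r(t))\qquad\text{for all }t.
\]
Replacing $\tilde r$ by $\tau\circ\tilde r$ changes $m$ to $m+\delta-1$. There
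are $\delta$ tails and only $\delta-1$ residues, so two different tails
$r_1,r_2$ have lifts $\tilde r_1,\tilde r_2$ with the same $m$.

The holomorphic self-map $\tilde g^{-1}\circ\tau^m$ of $\widetilde V$ sends
$\tilde r_i(t)$ to $\tilde r_i(t/D)$ for $i=1,2$. Fix $t$. By the Schwarz--Pick
lemma, the hyperbolic distance in $V$ between $r_1(t/D^n)$ and $r_2(t/D^n)$
stays bounded as $n\to\infty$. Both sequences converge to points of
$\partial V$, so their limits coincide. But the two rays were chosen to land at
different fixed points.
\end{proof}

\section{Hyperbolic Components and Misiurewicz Points}
\label{SecMain}

\begin{proposition}[Parameters Not Separated by Ray Pairs]\label{PropMain}
For every $c_0\in\T$ there is an $N$ such that $Y(c_0)\sm Z_N$ consists of
Misiurewicz points.
\end{proposition}

\begin{proof}
If $c_0$ is a Misiurewicz point, pull back a ray from the repelling cycle on the
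critical orbit to obtain a rational angle $\theta$ such that $R_{c_0}(\theta)$
lands at $c_0$. Otherwise $f_{c_0}$ has a non-repelling cycle, by (B5). Choose
$N$ so that
\begin{enumerate}
\item[(i)] every periodic ray of $f_{c_0}$ which lands on a parabolic cycle or
on the critical orbit has period dividing $N$;
\item[(ii)] in the first case $d^N\theta$ is periodic, and in the second case
the period of the non-repelling cycle divides $N$.
\end{enumerate}
This is possible because (i) concerns only finitely many rays, by (B1) and (B2).

Suppose that $c\in Y(c_0)\sm Z_N$ is not a Misiurewicz point. Define
$g,D,A_k,\Gamma_k$ for the parameter $c$ as in Section~\ref{SecPuzzle}. The rays
in $\Gamma_k$ land at preimages of repelling fixed points, and $c$ is not such a
preimage. So $c$ is regular for every $A_k$.

The parameter $c_0$ is regular for every $A_k$ as well. Otherwise, some ray
$R_{c_0}(\alpha)$ with $\alpha\in A_k$ would land at $c_0$ or at a point which
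eventually maps to a parabolic cycle. By (i), the periodic angle
$D^k\alpha\in A_0$ would be fixed, and $A_0$ contains no fixed angle. Thus
Lemma~\ref{LemTransfer} applies to $c_0$, $c$ and every $A_k$.

\medskip\noindent\emph{The case of a Misiurewicz point.}
By (i) and (ii), the angle $D\theta$ is fixed. So $R_c(\theta)$ lands at a point
$v$ whose image $w=g(v)$ is a non-rotating fixed point, and
$R_c(\theta)\cup\{v\}$ misses every $\Gamma_k$. For the parameter $c_0$, the ray
at angle $\theta$ lands at the critical value, so no ray pair with angles in
$A_k$ separates the two. By Lemma~\ref{LemTransfer}(b) and \eqref{EqStar}, the
points $c$ and $v$ lie in one component of $\C\sm\Gamma_k$. Applying $g$, we
find $g(c)$ and $w$ in one component of $\C\sm\Gamma_{k-1}$, for every $k\ge1$.
Lemma~\ref{LemShrink} gives $g(c)=w$. Hence $c$ is a Misiurewicz point, contrary
to our assumption.

\medskip\noindent\emph{The case of a non-repelling cycle.}
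For each of the $D$ fixed points $w$ of $g$, choose the angle $\theta_w$ of a
ray landing there. Let $z_w$ be the landing point of $R_{c_0}(\theta_w)$. Then
$z_w$ is a fixed point of $f_{c_0}^N$. This is clear if $\theta_w$ is fixed.
Otherwise $\theta_w$ and $D\theta_w$ belong to $A_0$ and their rays land
together for $c$, hence also for $c_0$ by Lemma~\ref{LemTransfer}(a).

We claim that the points $z_w$ are distinct. Suppose that $z_w=z_{w'}$ with
$w\ne w'$. By (B2), the angles $\theta_w$ and $\theta_{w'}$ have the same
period. They cannot both lie in $A_0$, by Lemma~\ref{LemTransfer}(a), so both
are fixed. By Lemma~\ref{LemShrink} and \eqref{EqStar}, a ray pair with angles
$\alpha,\beta$ in some $A_k$ separates $w$ from $w'$. Then $\{\alpha,\beta\}$
separates $\theta_w$ from $\theta_{w'}$ on the circle. By
Lemma~\ref{LemTransfer}(a), the rays at angles $\alpha,\beta$ form a ray pair
for $c_0$ too. It must cross the ray pair at angles $\theta_w,\theta_{w'}$, and
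this can only happen at the landing point $z_w$. By (B2), the angle $\alpha$ is
then fixed. Since $A_k$ contains no fixed angle, the claim follows.

The polynomial $f_{c_0}^N$ has degree $D$, so the $z_w$ are all its fixed
points, and none has multiplier $1$. By (ii), one of them is non-repelling. As
the landing point of a periodic ray, it is parabolic. By (i) this ray is fixed,
so the multiplier is $1$ by (B2). This is a contradiction.
\end{proof}

It remains to discard the countably many Misiurewicz points. As in
\cite[Theorem~7]{RS}, the point is that a non-degenerate continuum is
uncountable.

\begin{theorem}[Triviality of Fibers]\label{ThmMain}
For every $d\ge2$, the fiber of $c_0\in\M$ is trivial if $c_0$ is a Misiurewicz
point or lies on the closure of a hyperbolic component.
\end{theorem}

\begin{proof}
The fiber is contained in $Y=Y(c_0)$, so we may assume that $Y\ne\{c_0\}$. By
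Lemma~\ref{LemContinuum}, every non-empty relatively open subset of $Y$ is then
uncountable. Take $N$ from Proposition~\ref{PropMain}. The set $Y\sm Z_N$ is
relatively open and countable, hence empty. So $Y$ lies in one connected
component of $Z_N$, and Lemma~\ref{LemCrosscut} separates $c_0$ from every other
point of $Y$.
\end{proof}

\begin{remark}
A Misiurewicz point $c_0$ lies in no $Z_N$. For such a point the proof gives
$Y(c_0)=\{c_0\}$, so ray pairs alone separate it from the rest of $\M$.
\end{remark}

\begin{corollary}[Local Connectivity]\label{CorMain}
Every Misiurewicz point, and every point on the closure of a hyperbolic
component, has a basis of connected open neighborhoods in $\M$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{ThmMain} with Proposition~\ref{PropLC}.
\end{proof}

\end{document}
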